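\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\title[A short proof of the Farrell-Jones Conjecture for cocompact lattices]
{A short proof of the Farrell-Jones Conjecture for cocompact lattices in
virtually connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
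\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartels, Farrell and L\"uck that
cocompact lattices in virtually connected Lie groups satisfy the $K$- and
$L$-theoretic Farrell-Jones Conjecture. In the central case of virtually
poly-$\IZ$-groups, an elementary construction with cubical grids takes the
place of long thin covers of flow spaces.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

\subsection{Motivation and Summary}

The Farrell-Jones Conjecture~\cite{FJ93} describes the algebraic $K$- and
$L$-theory of a group ring in terms of the virtually cyclic subgroups of the
group. Its consequences include the Novikov Conjecture and the Borel Conjecture
in dimensions $\ge 5$, see~\cite{Lueck}. Bartels-Farrell-L\"uck~\cite{BFL}
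established it for cocompact lattices in virtually connected Lie groups. From the
general theory they take the inheritance properties of the conjecture, its
validity for $\CAT(0)$-groups, and the Farrell-Hsiang criterion. Their main task
is to verify this criterion for groups resembling $\IZ^n \rtimes \IZ$. For this
they need a further substantial result, the existence of long thin covers of flow
spaces~\cite[Theorem~1.4]{BLR}.

We start from the same three general results, but use no theorem on long thin
covers and no dimension theory. What replaces them is the following observation.
Let $1,\theta_0,\dots,\theta_n$ be real numbers that are linearly independent
over $\IQ$. Consider $n+1$ cubical grids in $\IR^n$ with rational mesh, the
$i$-th one having a vertex at $(\theta_i,\dots,\theta_i)$. Then \emph{every orbit
of $\IZ^n \rtimes \GL_n(\IZ)$ in $\IR^n$ misses all walls of at least one of
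these grids}. The reason is that all coordinates occurring in the orbit of $x$
lie in the $\IQ$-span of $1,x_1,\dots,x_n$, which is too small to contain every
$\theta_i$. A greedy selection turns each grid into a cover of multiplicity at
most four, and these $n+1$ covers together are all that is needed.

\subsection{Statement of results}

We reprove the following two theorems of~\cite{BFL}. The abbreviation FJC refers
to the conjecture in both $K$- and $L$-theory, in all degrees, with additive
categories as coefficients, and for the family of virtually cyclic subgroups
(see Definition~\ref{def:FJC}).

\begin{theorem}[Virtually poly-$\IZ$-groups]\label{the:poly}
Every virtually poly-$\IZ$-group satisfies the FJC.
\end{theorem}

A Lie group $L$ is \emph{virtually connected} if its identity component $L^e$ has
finite index. A \emph{cocompact lattice} in $L$ is a discrete subgroup with
compact quotient.

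\begin{theorem}[Cocompact lattices]\label{the:lattices}
Every cocompact lattice in a virtually connected Lie group satisfies the FJC.
\end{theorem}

\begin{remark}[Finite wreath products]
Both classes of groups are closed under $G \mapsto G \wr F$ for finite $F$. So
the version of the conjecture with finite wreath products follows as well.
\end{remark}

\begin{remark}[Comparison with earlier proofs]
Since~\cite{BFL} appeared, Kasprowski-R\"uping~\cite{KR} and
Bartels~\cite{Bartels-coarse} have found shorter constructions of long thin
covers. They use induction on the small inductive dimension, an idea of Bartels
and Sauer. The shortest earlier proof we know is obtained by inserting these
into~\cite{BFL}; a model case of the argument of~\cite{BFL} is outlined
in~\cite[Section~6]{Bartels-survey}. The variant due to Winges~\cite{Winges}
changes the criterion but retains the arguments that verify it. The extensions to
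solvable groups~\cite{Wegner-solv} and to all lattices~\cite{KLR} need more
machinery. The present proof is simpler in three places.
\begin{enumerate}[(i)]
\item The covers are built from scratch in Lemma~\ref{lem:grid} and
  Proposition~\ref{pro:sublattice}. There is no flow and no induction on
  dimension, and periodic orbits need no separate treatment.
\item The hyperelementary subgroups are handled by a single argument inside an
  abelian group (Proposition~\ref{pro:hyper}). The reductions through hyper-good
  and cyclic-good matrices, the congruences modulo orders of cohomology groups
  and Dirichlet's Theorem are not needed.
\item We reduce directly to split extensions (Lemma~\ref{lem:quotient}). This
  removes special affine groups, their pseudo expansive endomorphisms and the
  structure result~\cite[Lemma~4.4]{FJ93}.
\end{enumerate}
We also quote the virtually abelian case from the theorem on $\CAT(0)$-groups,
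which is required for Theorem~\ref{the:lattices} anyway. That shortcut is
already pointed out in~\cite{BFL}.
\end{remark}

Section~\ref{sec:review} states what we use about the conjecture. The heart of
the proof is Section~\ref{sec:semidirect} on semidirect products. Its overall
plan, namely finite quotients built from two primes and a dichotomy for their
hyperelementary subgroups, is that of~\cite{BFL}, which draws on
Farrell-Hsiang~\cite{FH81}, Farrell-Jones~\cite{FJ88} and Quinn~\cite{Quinn}.
The greedy selection is the one behind Krieger's marker lemma~\cite{Krieger}, and
a version of it occurs in~\cite{KR}. Systems of $n+1$ shifted grids are familiar
from the work of Kolmogorov and Ostrand on superpositions, see~\cite{Ostrand}.
Our contribution is to choose the shifts so that one grid serves a whole orbit,
and to combine this with a labelling that absorbs the periodic orbits.
Theorem~\ref{the:poly} is deduced in Section~\ref{sec:poly}. In
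Section~\ref{sec:lattices} we obtain Theorem~\ref{the:lattices} from the
classical structure theory of lattices, in the spirit of~\cite{FJ93, BFL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Review of the Farrell-Jones Conjecture with coefficients}
\label{sec:review}

\subsection{The formulation of the conjecture}

For a family $\calf$ of subgroups of $G$, let $E_\calf(G)$ be its classifying
space. The homology theories below are constructed in~\cite{BR, BL-coeff}.

\begin{definition}[FJC]\label{def:FJC}
We say that $G$ \emph{satisfies the FJC relative to $\calf$} if the maps
\begin{align*}
H_n^G\bigl(E_\calf(G);\mathbf{K}_\cala\bigr) &\to
H_n^G\bigl(\pt;\mathbf{K}_\cala\bigr),\\
H_n^G\bigl(E_\calf(G);\mathbf{L}^{\langle-\infty\rangle}_\cala\bigr) &\to
H_n^G\bigl(\pt;\mathbf{L}^{\langle-\infty\rangle}_\cala\bigr)
\end{align*}
are isomorphisms for all $n \in \IZ$ and all additive $G$-categories $\cala$,
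with involution in the second case. If no family is mentioned, we mean the family
of virtually cyclic subgroups.
\end{definition}

\subsection{Inheritance properties and $\CAT(0)$-groups}

\begin{theorem}[Inheritance]\label{the:inheritance}
\leavevmode
\begin{enumerate}[(i)]
\item The FJC passes to subgroups.
\item Let $p \colon G \to G'$ be an epimorphism. If the FJC holds for $G'$ and
  for $p^{-1}(V)$ whenever $V \subseteq G'$ is virtually cyclic, then it holds
  for $G$.
\item Let $\calf$ be a family containing the virtually cyclic subgroups of $G$.
  If $G$ satisfies the FJC relative to $\calf$ and all members of $\calf$ satisfy
  the FJC, then $G$ satisfies the FJC.
\end{enumerate}
\end{theorem}

For (i) and (ii) see~\cite{BL-coeff} and~\cite[Lemma~2.3]{BL-Borel}. Assertion
(iii) is the Transitivity Principle~\cite[Theorem~3.3]{BEL}, which applies to
these homology theories by~\cite[Lemma~9.5]{BL-coeff}.

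\begin{theorem}[$\CAT(0)$-groups, \cite{BL-Borel, Wegner-CAT0}]\label{the:CAT0}
A group with a proper cocompact isometric action on a finite-dimensional
$\CAT(0)$-space satisfies the FJC.
\end{theorem}

This includes finitely generated virtually abelian groups, since they act in this
way on Euclidean spaces.

\subsection{A strategy}

A finite group is \emph{hyperelementary} if it has a cyclic normal subgroup whose
index is a power of a prime. A simplicial action is \emph{cell preserving} if
every group element that maps a simplex to itself fixes it pointwise. The
$l^1$-distance of two points of a simplicial complex is the $l^1$-distance of
their barycentric coordinates. The following is the main theorem
of~\cite{BL-FH}.

\begin{theorem}[Farrell-Hsiang criterion]\label{the:FH}
Let $G$ be a finitely generated group with word metric $d$, let $\calf$ be a
family of subgroups and let $N$ be a natural number. Suppose that for every
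$m \ge 1$ there is an epimorphism $\alpha \colon G \to F$ onto a finite group
with the following property. For each hyperelementary $H \subseteq F$, the group
$\overline{H} := \alpha^{-1}(H)$ has a cell preserving action with isotropy in
$\calf$ on a simplicial complex $E$ of dimension $\le N$, and there is an
$\overline{H}$-map $f \colon G \to E$ sending any two elements at distance $< m$
to points at $l^1$-distance $< 1/m$.

Then $G$ satisfies the FJC relative to $\calf$.
\end{theorem}

We will verify the criterion by covering the discrete set $G$. Word metrics are
left invariant, and $B_r(g)$ is the closed ball of radius $r$ around $g$.

\begin{definition}[$(N,R)$-cover]\label{def:cover}
Let $N, R \ge 1$ be integers and let $K \subseteq G$ be a subgroup. An
\emph{$(N,R)$-cover for $K$} consists of a $K$-set $\Lambda$ with virtually
abelian isotropy groups and subsets $U_\lambda \subseteq G$ for
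$\lambda \in \Lambda$ such that
\begin{enumerate}[(i)]
\item $kU_\lambda = U_{k\lambda}$ for all $k \in K$ and $\lambda \in \Lambda$;
\item each $g \in G$ lies in $U_\lambda$ for at most $N$ indices $\lambda$;
\item each ball $B_R(g)$ is contained in some $U_\lambda$.
\end{enumerate}
\end{definition}

If $K$ has an $(N,R)$-cover, then so does every subgroup of $K$. So does every
conjugate $gKg^{-1}$, by means of the sets $gU_\lambda$.

\begin{lemma}\label{lem:criterion}
Let $G$ be a group all of whose subgroups are finitely generated. Suppose there
is $N$ such that for every $R$ there is an epimorphism from $G$ onto a finite
group under which the preimage of each hyperelementary subgroup has an
$(N,R)$-cover. Then $G$ satisfies the FJC.
\end{lemma}

\begin{proof}
We use a variant of the usual map to the nerve. Consider an $(N,R)$-cover for a
subgroup $K$. Let $E$ be the simplicial complex whose vertices are the non-empty
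subsets of $\Lambda$ with at most $N$ elements and whose simplices are the chains
under inclusion. Its dimension is less than $N$. The $K$-action is cell
preserving because the members of a chain have different cardinalities. Each
isotropy group preserves a non-empty finite subset of $\Lambda$ and is therefore
virtually abelian. Put
\[
\sigma_r(g) := \{\lambda \in \Lambda \mid B_r(g) \subseteq U_\lambda\},
\qquad
f(g) := \frac{1}{R}\sum_{r=1}^R \sigma_r(g).
\]
The sets $\sigma_r(g)$ decrease with $r$, have at most $N$ elements, and are
non-empty for $r \le R$. Hence $f$ is a $K$-map $G \to E$. If $d(g,g') = 1$, then
\[
\sigma_{r+1}(g) \subseteq \sigma_r(g') \subseteq \sigma_{r-1}(g).
\]
The sequence $\sigma_0(g) \supseteq \sigma_1(g) \supseteq \cdots$ drops at most
$N$ times, so $\sigma_r(g') = \sigma_r(g)$ for all but at most $2N$ values of
$r \ge 1$. Thus $f$ is $4N/R$-Lipschitz.

Taking $R > 4Nm^2$ shows that Theorem~\ref{the:FH} applies to the family of
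virtually abelian subgroups. Theorems~\ref{the:CAT0}
and~\ref{the:inheritance}~(iii) now give the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Semidirect products $\IZ^n \rtimes Q$}
\label{sec:semidirect}

Throughout this section $Q$ is an infinite virtually cyclic group acting on
$\IZ^n$ by automorphisms, not necessarily faithfully. Put
\[
\Gamma := \IZ^n \rtimes Q, \qquad
\Gamma_k := k\IZ^n \rtimes Q \quad (k \ge 1), \qquad
\Gamma_\IR := \IR^n \rtimes Q .
\]
The product is $(x,q)(x',q') = (x+qx',qq')$, and $\Gamma$ acts affinely on
$\IR^n$ by $(a,q)\cdot y = a + qy$. The isotropy groups of this action meet
$\IZ^n$ trivially, so they embed into $Q$ and are virtually cyclic.

\begin{definition}[Aperiodic]
We call $\Gamma$ \emph{aperiodic} if no element of infinite order in $Q$ fixes a
non-zero vector of $\IZ^n$.
\end{definition}

Our goal is the FJC for aperiodic $\Gamma$. Aperiodicity is not used before
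Subsection~\ref{subsec:hyper}.

Since $Q$ maps with finite kernel onto $\IZ$ or the infinite dihedral group, it
has a proper cocompact isometric action $(q,\tau) \mapsto q * \tau$ on $\IR$.
Define the \emph{height} by $h(x,q) := h(q) := q * 0$. Fix a word metric $d$ on
$\Gamma$ and rescale $\IR$ so that all generators have height in $[-1,1]$. Then
\[
|h(\gamma) - h(\gamma')| \le d(\gamma,\gamma') \qquad
\text{for } \gamma,\gamma' \in \Gamma.
\]

\subsection{Covers for subgroups of large index in $Q$}

\begin{lemma}\label{lem:large-index}
For every $R$ there is $\mu \ge 1$ such that $\IZ^n \rtimes Q' \subseteq \Gamma$
has a $(2,R)$-cover whenever $\mu < [Q:Q'] < \infty$.
\end{lemma}

\begin{proof}
Only finitely many elements of $Q$ act on $\IR$ by a translation of length in
$(0,2R]$, and each of them generates a subgroup of finite index. Let the integer
$\mu \ge 1$ bound these indices. If $\mu < [Q:Q'] < \infty$, the translations in
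the image of $Q'$ form a group $\ell\IZ$ with $\ell > 2R$. This image is
generated by $\ell\IZ$ and at most one reflection, so it preserves a set
$\Lambda = c + \ell\IZ$ with $c \in \IR$. The isotropy groups of
$\IZ^n \rtimes Q'$ on $\Lambda$ contain $\IZ^n$ with finite index. The sets
$U_\lambda := \{\gamma \in \Gamma \mid |h(\gamma) - \lambda| < \ell\}$ form a
$(2,R)$-cover, since every height is within $\ell/2$ of $\Lambda$ and
$R < \ell/2$.
\end{proof}

\subsection{Covers from shifted grids}

Fix $R$ and consider the finite set
\[
S := \{s \in Q \mid |h(s)| \le R\}.
\]
Call two points $(x,q)$ and $(x',q')$ of $\Gamma_\IR$ \emph{neighbours} if
$x = x'$ and $|h(q) - h(q')| \le R$. The second condition is equivalent to
$q' \in qS$. This relation is reflexive, symmetric, and invariant under left
multiplication by $\Gamma$.

\begin{lemma}[One grid]\label{lem:grid}
For every $\theta \in \IR$ there are subsets $V_y \subseteq \Gamma_\IR$, indexed
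by $y \in \IR^n$, such that
\begin{enumerate}[(i)]
\item $\gamma V_y = V_{\gamma \cdot y}$ for all $\gamma \in \Gamma$ and
  $y \in \IR^n$;
\item each point of $\Gamma_\IR$ lies in $V_y$ for at most four indices $y$;
\item if $(x,q) \in \Gamma_\IR$ and
  $\theta \notin \IQ + \IQ x_1 + \dots + \IQ x_n$, then
  $O \times qS \subseteq V_y$ for some neighbourhood $O$ of $x$ and some $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The grid.} Each $y \in \IR^n$ has an open neighbourhood $O_y$ such that
every $\gamma \in \IZ^n \times S$ with $\gamma \cdot O_y \cap O_y \ne \emptyset$
fixes $y$. Indeed, as $S$ is finite, only finitely many
$\gamma \in \IZ^n \times S$ fail to move the unit ball around $y$ off itself, and
shrinking the ball excludes those which do not fix $y$. By Lebesgue's covering
lemma we can cut $[\theta,\theta+1)^n$ into half-open cubes $C_1,\dots,C_M$ of
equal rational side length, each lying in some $O_y$. So there are points
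$y_1,\dots,y_M \in \IR^n$ with
\begin{equation}\label{eq:fix}
\gamma \in \IZ^n \times S, \quad \gamma \cdot C_j \cap C_j \ne \emptyset
\quad \Longrightarrow \quad \gamma \cdot y_j = y_j. \tag{$*$}
\end{equation}

\emph{Colours and labels.} Every point of $\Gamma_\IR$ can be written uniquely as
$(x,q) = \gamma\,(c,1)$ with $\gamma \in \Gamma$ and $c \in [\theta,\theta+1)^n$.
Here $x = \gamma \cdot c$. If $c \in C_j$, we give the point the \emph{colour}
$j$ and the \emph{label} $\gamma \cdot y_j$. Colours are $\Gamma$-invariant and
labels are $\Gamma$-equivariant.

Neighbours of the same colour have the same label. Namely, if $\gamma\,(c,1)$ and
$\gamma'(c',1)$ are neighbours with $c,c' \in C_j$, then $\gamma^{-1}\gamma'$
lies in $\IZ^n \times S$ and sends $c'$ to $c$. By~\eqref{eq:fix} it fixes $y_j$.

\emph{Marked points.} For $j = 1,\dots,M$ in turn, \emph{mark} all points of
colour $j$ that have no marked neighbour of smaller colour. The set of marked
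points is $\Gamma$-invariant. Every point has a marked neighbour, possibly
itself. Two marked points that are neighbours have the same colour, and hence the
same label. Define
\[
V_y := \bigl\{(x,q) \bigm| \text{there is a marked point } (x,q')
\text{ with label } y \text{ and } |h(q)-h(q')| \le 2R \bigr\}.
\]
These sets satisfy (i).

Suppose that $(x,q)$ lies in $V_y$ for five indices $y$. We get five marked
points with first entry $x$, distinct labels, and heights in an interval of
length $4R$. Two of them are neighbours, a contradiction. This proves (ii).

Now let $x$ be as in (iii). We claim that for every $q \in Q$ the colour, the
label and the marking of $(x',q)$ are constant for $x'$ near $x$. Write
$(x,q) = \gamma\,(c,1)$ with $c \in C_j$. The coordinates of
$c = \gamma^{-1} \cdot x$ belong to $\IZ + \IZ x_1 + \dots + \IZ x_n$, so none of
them lies in $\theta + \IQ$. Hence $c$ is an interior point of $C_j$, which gives
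the claim for colours and labels. Whether a point of colour $j$ is marked depends
only on the colours of its finitely many neighbours and on the marking of those
of colour $< j$. So the claim for the marking follows by induction on $j$.

Given $q$, pick a marked neighbour $(x,q')$ of $(x,q)$ and let $y$ be its label.
By the claim, $(x',q')$ is marked and has label $y$ for all $x'$ in a
neighbourhood $O$ of $x$. Since $|h(qs) - h(q')| \le 2R$ for all $s \in S$, we
obtain $O \times qS \subseteq V_y$.
\end{proof}

\begin{proposition}\label{pro:sublattice}
For every $R$ there is $k_0$ such that $\Gamma_k \subseteq \Gamma$ has a
$(4n+4,R)$-cover for all $k \ge k_0$.
\end{proposition}

\begin{proof}
Choose $\theta_0,\dots,\theta_n \in \IR$ such that $1,\theta_0,\dots,\theta_n$
are linearly independent over $\IQ$, and apply Lemma~\ref{lem:grid} to each
$\theta_i$. Together this gives an equivariant family of subsets
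$V_\lambda \subseteq \Gamma_\IR$, indexed by the $\Gamma$-set
$\Lambda := \{0,\dots,n\} \times \IR^n$. The isotropy groups of $\Lambda$ are
virtually cyclic, and each point lies in $V_\lambda$ for at most $4n+4$ indices.

Let $D_\delta \subseteq \IR^n$ be the open ball of radius $\delta$ around $0$.
Let $W_\delta$ be the set of those $z = (x,q) \in \Gamma_\IR$ for which
\[
z\,(D_\delta \times S) = (x + qD_\delta) \times qS
\]
is contained in some $V_\lambda$. These sets are $\Gamma$-invariant and grow as
$\delta$ decreases. For any $x$, the space $\IQ + \IQ x_1 + \dots + \IQ x_n$
contains $1$ and has dimension at most $n+1$, so it misses some $\theta_i$. By
Lemma~\ref{lem:grid}~(iii), every $z$ therefore lies in $W_{2\delta}$ for some
$\delta > 0$, and then its neighbourhood $z\,(D_\delta \times \{1\})$ lies in
$W_\delta$. By compactness a single $W_\delta$ contains $[0,1]^n \times \{1\}$.
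For this $\delta$ we have $W_\delta = \Gamma_\IR$.

The injective homomorphism
\[
\phi_k \colon \Gamma \to \Gamma_\IR, \qquad (a,q) \mapsto (a/k,q)
\]
maps $\Gamma_k$ onto $\Gamma$. Since $B_R(1)$ is a finite subset of
$\IZ^n \times S$, there is $k_0$ with
$\phi_k(B_R(1)) \subseteq D_\delta \times S$ for $k \ge k_0$. For such $k$ let
$\Gamma_k$ act on $\Lambda$ through $\phi_k$ and put
$U_\lambda := \phi_k^{-1}(V_\lambda)$. For every $\gamma \in \Gamma$ the set
$\phi_k(B_R(\gamma)) \subseteq \phi_k(\gamma)(D_\delta \times S)$ lies in some
$V_\lambda$. So the $U_\lambda$ form a $(4n+4,R)$-cover for $\Gamma_k$.
\end{proof}

\subsection{Finite quotients and their hyperelementary subgroups}
\label{subsec:hyper}

\begin{proposition}\label{pro:hyper}
Let $\Gamma$ be aperiodic and let $\mu, k_0 \ge 1$ be integers. There is an
epimorphism $\alpha \colon \Gamma \to F$ onto a finite group such that for every
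hyperelementary $H \subseteq F$ the group $\overline{H} = \alpha^{-1}(H)$ has at
least one of the following properties:
\begin{enumerate}[(i)]
\item its image in $Q$ has index $> \mu$;
\item it is conjugate in $\Gamma$ to a subgroup of $\Gamma_p$ for some
  $p \ge k_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\langle t \rangle$ be an infinite cyclic normal subgroup of $Q$. The element
$u := t^{\mu!}$ lies in every subgroup of $Q$ of index $\le \mu$. By
aperiodicity, the endomorphism $1-u$ of $\IZ^n$ has non-zero determinant. Choose
distinct primes $p_1,p_2 \ge k_0$ not dividing it and put $m := p_1p_2$. Let $w$
be a positive power of $u$ acting trivially on $(\IZ/m)^n$. We take for $\alpha$
the projection onto
\[
F := (\IZ/m)^n \rtimes \bigl(Q/\langle w^m \rangle\bigr).
\]
This group contains the abelian subgroup
\[
T := (\IZ/m)^n \times \bigl(\langle w \rangle/\langle w^m \rangle\bigr)
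\cong (\IZ/m)^n \times \IZ/m .
\]

Let $H \subseteq F$ have a cyclic normal subgroup whose index is a power of the
prime $l$. Pick $p \in \{p_1,p_2\}$ with $p \ne l$. Then all $p$-subgroups of $H$
are cyclic. Let $Q'$ be the image of $\overline{H}$ in $Q$ and assume that (i)
fails. Then $Q'$ contains $u$ and $w$.

Since $w \in Q'$, the group $H \cap T$ projects onto the last factor of $T$. Its
$p$-primary part is thus a cyclic subgroup of $(\IZ/p)^n \times \IZ/p$ that
projects onto $\IZ/p$. Such a subgroup has order $p$ and meets $(\IZ/p)^n$
trivially. Hence $H \cap (\IZ/m)^n$ has no element of order $p$, so it lies in
$p\,(\IZ/m)^n$. This means
\[
\overline{H} \cap \IZ^n \subseteq p\IZ^n .
\]

Consequently the affine action of $\overline{H}$ on $\IZ^n/p\IZ^n$ factors
through $Q'$. In this action $u$ is a map of the form $x \mapsto ux + b$. It has
exactly one fixed point, because $1-u$ is invertible modulo $p$. As
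$\langle u \rangle$ is normal in $Q'$, this point is fixed by all of
$\overline{H}$. Now $\Gamma$ acts transitively on $\IZ^n/p\IZ^n$ and the isotropy
group of $0$ is $\Gamma_p$. So (ii) holds.
\end{proof}

\subsection{Proof of the conjecture for aperiodic semidirect products}

\begin{proposition}[Aperiodic semidirect products]\label{pro:aperiodic}
If $\Gamma$ is aperiodic, then it satisfies the FJC.
\end{proposition}

\begin{proof}
Given $R$, take $\mu$ from Lemma~\ref{lem:large-index}, $k_0$ from
Proposition~\ref{pro:sublattice}, and then $\alpha$ from
Proposition~\ref{pro:hyper}. The preimage of a hyperelementary subgroup lies in
some $\IZ^n \rtimes Q'$ with $\mu < [Q:Q'] < \infty$, or in a conjugate of some
$\Gamma_p$ with $p \ge k_0$. In both cases it has a $(4n+4,R)$-cover. All
subgroups of $\Gamma$ are finitely generated, so Lemma~\ref{lem:criterion}
applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

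\section{Virtually poly-$\IZ$-groups}
\label{sec:poly}

A group is \emph{virtually poly-$\IZ$} if some subgroup of finite index has a
finite subnormal series with infinite cyclic factors. The number of factors is
the \emph{Hirsch rank}. We use the following standard facts,
see~\cite[Chapter~1]{Segal}. The class is closed under subgroups, quotients and
extensions, and the Hirsch rank is additive in extensions. The groups of rank
$\le 1$ are the virtually cyclic ones. Every group in the class satisfies the
ascending chain condition on subgroups, and every infinite one has a normal
subgroup isomorphic to $\IZ^n$ for some $n \ge 1$.

\begin{lemma}\label{lem:quotient}
Let $G$ be virtually poly-$\IZ$ of Hirsch rank $\ge 2$. Then $G$ has a quotient
$G'$ of Hirsch rank $\ge 2$ which is virtually abelian or embeds into an
aperiodic group $\IZ^n \rtimes Q$.
\end{lemma}

\begin{proof}
By the ascending chain condition there is a quotient $G'$ of rank $\ge 2$ all of
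whose proper quotients have rank $\le 1$. Assume that $G'$ is not virtually
abelian. Choose a normal subgroup $A \cong \IZ^n$ of $G'$ with $n \ge 1$. Then
$Q := G'/A$ is virtually cyclic and infinite. Let $\langle t \rangle$ be an
infinite cyclic normal subgroup of $Q$.

For $j \ge 1$ the subgroup $B \subseteq A$ of elements fixed by $t^j$ is normal
in $G'$. If $B \ne 0$, then $G'/B$ has rank $\le 1$, so $A/B$ is finite. Then
$t^j$ acts trivially on $A$, and the preimage of $\langle t^j \rangle$ is an
abelian subgroup of finite index in $G'$, contrary to our assumption. So $B = 0$.
Every element of infinite order in $Q$ has a power of the form $t^j$ with
$j \ge 1$. Hence $A \rtimes Q$ is aperiodic.

Since $H^2(\langle t \rangle;A) = 0$, the transfer shows that
$e := [Q:\langle t \rangle]$ annihilates $H^2(Q;A)$. Therefore the pushout of the
extension $1 \to A \to G' \to Q \to 1$ along multiplication by $e$ on $A$ splits,
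see~\cite[III.9 and IV.3]{Brown}. This gives a homomorphism $G' \to A \rtimes Q$
inducing multiplication by $e$ on $A$ and the identity on $Q$. It is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:poly}]
We use induction on the Hirsch rank of $G$. For rank $\le 1$ there is nothing to
show. Otherwise let $p \colon G \to G'$ be the quotient from
Lemma~\ref{lem:quotient}. The group $G'$ satisfies the FJC, by
Theorem~\ref{the:CAT0} or by Proposition~\ref{pro:aperiodic} and
Theorem~\ref{the:inheritance}~(i). Since $G'$ has rank $\ge 2$, the preimage of a
virtually cyclic subgroup of $G'$ has smaller rank than $G$ and satisfies the FJC
by induction. Apply Theorem~\ref{the:inheritance}~(ii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cocompact lattices in virtually connected Lie groups}
\label{sec:lattices}

Let $G$ be a cocompact lattice in a virtually connected Lie group $L$. Write the
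quotient of the Lie algebra of $L$ by its radical as $\fc \oplus \fs$, where
$\fc$ is the sum of the compact simple ideals and $\fs$ is the sum of the
non-compact ones. The adjoint action induces a homomorphism
\[
\rho \colon L \to \Aut(\fs).
\]
It maps $L^e$ onto the identity component $\Int(\fs)$, which has finite index in
$\Aut(\fs)$.

\begin{proposition}\label{pro:structure}
The group $\rho(G)$ is a cocompact lattice in $\Aut(\fs)$, and $G \cap \ker\rho$
is virtually poly-$\IZ$.
\end{proposition}

This decomposition is known, compare~\cite[Chapter~VIII]{Raghunathan}
and~\cite[Theorem~6.6]{BQ}. For completeness we derive it from three classical
facts.
\begin{enumerate}[(a)]
\item (Auslander, \cite[Theorem~8.24]{Raghunathan}) If $G$ is a discrete subgroup
  of a connected Lie group $L$ with radical $\Rad(L)$, then the closure of its
  image in $L/\Rad(L)$ has solvable identity component.
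\item (Borel density, \cite[Chapter~V]{Raghunathan}) Let $P$ be a connected
  semisimple Lie group without compact factors, and let $J$ be a closed subgroup
  such that $P/J$ carries an invariant probability measure. Then every
  $\Ad(J)$-invariant subspace of the Lie algebra of $P$ is an ideal.
\item (\cite[Chapter~III]{Raghunathan}, \cite{HN}) Discrete subgroups of
  connected solvable Lie groups are polycyclic. The center of a connected
  semisimple Lie group is discrete and finitely generated.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{pro:structure}]
It suffices to prove both assertions for the finite index subgroup $G \cap L^e$,
so we assume that $L$ is connected. Let $Z$ be the center of $L' := L/\Rad(L)$.
The projection
\[
\psi \colon L \to L'/Z = \Int(\fc) \times \Int(\fs)
\]
has second component $\rho$, and $\Int(\fc)$ is compact. Let $X$ be the closure
of the image of $G$ in $L'$ and let $W$ be the closure of $XZ$. As $Z$ is
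central, $[W,W] \subseteq X$ and hence $[W^e,W^e] \subseteq X^e$. So $W^e$ is
solvable by (a). Thus $Y := W/Z$ is a closed subgroup of $L'/Z$ which contains
$\psi(G)$ and has solvable Lie algebra.

The projection $J$ of $Y$ to $\Int(\fs)$ is closed because $\Int(\fc)$ is
compact. It contains $\rho(G)$ and has solvable Lie algebra. The invariant
probability measure on $L/G$ pushes forward to one on $\Int(\fs)/J$. By (b) the
Lie algebra of $J$ is a solvable ideal of $\fs$, so it is zero. Hence $\rho(G)$
is discrete. It is cocompact because $L/G$ maps onto $\Int(\fs)/\rho(G)$.

The group $K := G \cap \ker\rho$ is mapped by $\psi$ into the compact Lie group
$Y \cap \Int(\fc)$. Let $T$ be the identity component of the latter and put
$B := \psi^{-1}(T)$. Then $K \cap B$ has finite index in $K$. The group $B^e$ is
solvable, contains $\Rad(L)$ and maps onto $T$. Therefore $B/B^e$ is a quotient
of $\ker\psi/\Rad(L) = Z$. By (c), both $K \cap B^e$ and $B/B^e$ are polycyclic.
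So $K \cap B$ is polycyclic and $K$ is virtually poly-$\IZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lattices}]
The group $\Aut(\fs)$ acts transitively and isometrically, with compact isotropy
groups, on the symmetric space of Cartan involutions of $\fs$. This is a complete
simply connected Riemannian manifold of non-positive curvature, and a point if
$\fs = 0$, see~\cite[Chapters~V and~VI]{Helgason}. By
Proposition~\ref{pro:structure} the action of $\rho(G)$ is proper and cocompact,
so $\rho(G)$ satisfies the FJC by Theorem~\ref{the:CAT0}. By the same
proposition, the preimage in $G$ of a virtually cyclic subgroup of $\rho(G)$ is
virtually poly-$\IZ$, so it satisfies the FJC by Theorem~\ref{the:poly}. Now
Theorem~\ref{the:inheritance}~(ii) yields the FJC for $G$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
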